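\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ud}{\mathrm{d}}
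\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Markovian reflected BSDEs in arbitrary non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Markovian reflected backward stochastic differential equation with a H\"older terminal function can be solved in every bounded $C^{1,1}$ domain, and more generally in every compact set of positive reach, with no star-shape or smallness condition. The forward diffusion coefficient is assumed to be elliptic and Lipschitz in time and space, and the starting point has to avoid a closed set of codimension at least two. Solutions can fail to exist on a set of codimension two, and they can fail to exist everywhere if the diffusion coefficient is only H\"older in time, with any exponent less than one. There is no exceptional set for a one-dimensional noise or a planar $C^2$ domain. We also find the best exponents in the moment conditions that ensure uniqueness.
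\end{abstract}

\maketitle

\section{Introduction}

A reflected backward stochastic differential equation (BSDE) asks for an adapted process with a prescribed terminal value, kept inside a closed set by a push along the normal to the boundary. Such equations are well understood in dimension one \cite{EKPPQ} and in convex domains \cite{GPP}. In a non-convex domain the push has to compensate the martingale part as well as the generator, so it grows quadratically in the $z$-variable. The first general results in this setting are due to Chassagneux, Nadtochiy and Richou \cite{CNR}. Their Theorem 3.1 concerns Markovian data and a smooth domain with a weak star-shape property, which provides the Lyapunov function required in \cite{XZ}. It gives a solution whose reflection term has all exponential moments, and this solution is unique in the class $\sU(1)$ of Definition \ref{def:U} below. More recently, Arnaudon and the same authors \cite{ACNR} proved well-posedness for general data in simply connected planar domains. Neither result applies to a domain with a hole.

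This paper removes the geometric hypothesis from the Markovian theory. We show in Theorem \ref{thm:main} that a Markovian solution exists in \emph{every} bounded $C^{1,1}$ domain, and even in every compact set of positive reach, for all starting points outside a closed set of codimension at least two. The exceptional set is empty under the weak star-shape property, for a one-dimensional noise, and in all planar $C^2$ domains. Unlike \cite{CNR}, we assume that the forward diffusion coefficient $\sigma$ is Lipschitz in time.

Neither restriction can be dropped. We construct a contractible $C^{1,1}$ domain and smooth data for which there is no solution at all, Markovian or not, from a subspace of codimension two (Theorem \ref{thm:codim}). For every $\beta<1$, we also construct a $\beta$-H\"older coefficient $\sigma(t)$ for which there is no solution from any starting point (Theorem \ref{thm:holder}). As for uniqueness, we enlarge the class $\sU(1)$ of \cite[Theorem 3.1]{CNR} to $\sU(1/4)$, and the class $\sU(2)$ obtained there for general data to $\sU(1)$. Both exponents are optimal, already among smooth strictly star-shaped domains of $\R^3$.

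Our analysis is connected to the harmonic map heat flow, whose singularities were related to martingales on manifolds by Thalmaier \cite{Thalmaier}. We adapt the penalization of Chen and Struwe \cite{CS}, together with the monotonicity formula and the small-energy argument of Struwe \cite{Struwe}. This method was extended to smooth targets with a boundary by Chen and Musina \cite{CM}, and the bound on the time slices of the singular set of the flow is due to Cheng \cite{Cheng}. The closest probabilistic work is that of Chen and Ye \cite{CY}. They solve BSDEs on a compact manifold without boundary, with no convexity condition, in an $L^2$ sense with respect to the starting point of a Brownian motion on a torus. Here we treat a non-smooth constraint, a general elliptic diffusion and a generator that is only measurable in $(t,x)$. We also show that the diffusion never meets the singular set, which yields a solution from each regular point.

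Two questions remain open. Our examples with no solution at all have a $C^{1,1}$ boundary and a non-zero generator; for a $C^\infty$ boundary, we only rule out solutions in $\sU(1/4)$. In addition, we make no uniqueness claim for the constructed solution when the singular set is not empty.

Section \ref{subse:setup} introduces the equation. Section \ref{se:geometry} contains the geometric facts that we need and the uniqueness results, which do not require a Markovian structure. Section \ref{se:Markov} is devoted to the existence theorem, and Section \ref{se:sharp} to the counterexamples.

\subsection{The setup and standing assumptions}\label{subse:setup}

Let $A\subset\R^d$ be non-empty and compact, and let $d_A$ be the distance to $A$. For $y\in A$, the normal cone $N(y)$ is the set of those $\nu\in\R^d$ for which there exists $C$ such that $\nu\cdot(y'-y)\le C|y'-y|^2$ for all $y'\in A$.

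\begin{Assumption}\label{ass:domain}
There exists $R_0>0$ such that
\begin{equation}\label{eq:sphere}
\nu\cdot(y'-y)\le \frac{|\nu|}{2R_0}|y'-y|^2,\qquad y,y'\in A,\quad \nu\in N(y).
\end{equation}
\end{Assumption}

This says that $A$ has reach at least $R_0$ in the sense of \cite{Federer}. The main example is $A=\bar\cD$, where $\cD$ is any bounded $C^{1,1}$ domain. Then $N(y)=\{0\}$ in $\cD$ and $N(y)=\R_+\fn(y)$ on $\partial\cD$, with $\fn$ the outward unit normal, and \eqref{eq:sphere} is the exterior sphere property of \cite[Lemma 2.2]{CNR}.

We work in the completed filtration of a Brownian motion $W$ in $\R^m$ on $[0,T]$. We write $\mathscr S^2$ for the continuous adapted processes with a square integrable supremum, and $\mathscr H^2$ for the progressive processes with $\E\int_0^T|Z_t|^2\ud t<\infty$. The space $\mathscr K^1$ consists of the continuous adapted processes with $K_0=0$ whose total variation $\Var_T(K)$ is integrable. Matrices carry the Frobenius norm. A solution of the reflected BSDE is a triplet $(Y,Z,K)\in\mathscr S^2\times\mathscr H^2\times\mathscr K^1$ such that, for $0\le t\le T$,
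\begin{equation}\label{eq:rbsde}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\ud s-\int_t^T\ud K_s-\int_t^TZ_s\ud W_s,\\
&Y_t\in A,\qquad K_t=\int_0^t\nu_s\,\ud\!\Var_s(K)\ \text{ with }\nu_s\in N(Y_s).
\end{aligned}\right.
\end{equation}
For a smooth domain, this is the notion of solution used in \cite{CNR}.

\begin{Assumption}\label{ass:data}
The terminal value $\xi$ lies in $A$. The generator $f$ is progressive and uniformly Lipschitz in $(y,z)$, and $f(\cdot,0,0)$ is bounded.
\end{Assumption}

Assumptions \ref{ass:domain} and \ref{ass:data} are always in force.

\section{Geometric properties and uniqueness}\label{se:geometry}

\subsection{The distance function and the normal cone}

On $\{d_A<R_0/2\}$, the nearest point projection $\fP$ onto $A$ is single-valued and Lipschitz, and $\nabla(d_A^2/2)(y)=y-\fP(y)\in N(\fP(y))$; see \cite[Theorem 4.8]{Federer}.

\begin{Lemma}\label{le:convex}
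The function $d_A(y)+|y|^2/R_0$ is locally convex on $\{d_A<R_0/2\}$.
\end{Lemma}

\begin{proof}
It suffices to touch $d_A$ from below, at each point $y$, by a function that is smooth near $y$ and whose Hessian at $y$ is at least $-2I/R_0$. For $y\in A$, we take the zero function. For $y\notin A$, let $c=\fP(y)+R_0(y-\fP(y))/d_A(y)$. By \eqref{eq:sphere}, the open ball $B_{R_0}(c)$ does not meet $A$. Since $|y-c|=R_0-d_A(y)>R_0/2$, we can take $R_0-|\cdot-c|$.
\end{proof}

\begin{Lemma}\label{le:closed}
Let $u_j$ be $A$-valued maps on an open subset of a Euclidean space, converging locally uniformly to $u$. If $\kappa_j\in N(u_j)$ a.e.\ and $\kappa_j\to\kappa$ weakly-$*$ in $L^\infty_{\rm loc}$, then $\kappa\in N(u)$ a.e.
\end{Lemma}

\begin{proof}
On a compact set, \eqref{eq:sphere} gives $\kappa_j\cdot(y'-u_j)\le C|y'-u_j|^2$, with $C$ independent of $j$ and of $y'\in A$. We pass to the limit for $y'$ in a countable dense subset of $A$.
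\end{proof}

When $A=\bar\cD$ for a $C^2$ domain $\cD$, we fix $\phi\in C^2(\R^d)$ with $\phi<0$ in $\cD$, and with $\phi=0$ and $\nabla\phi=\fn$ on $\partial\cD$. We recall the following observation from \cite[Lemma 2.1 and Remark 2.1]{CNR}. By Tanaka's formula, $\int\1_{\{S=0\}}\ud S$ is nondecreasing for every continuous semimartingale $S\ge0$. Moreover, \eqref{eq:sphere} gives $\nabla^2\phi\ge-1/R_0$ in the tangent directions. Taking $S=-\phi(Y)$, we see that every solution of \eqref{eq:rbsde} satisfies
\begin{equation}\label{eq:VarK}
\ud\!\Var_t(K)\le\Big(|f(t,Y_t,Z_t)|+\frac{|Z_t|^2}{2R_0}\Big)\ud t,\qquad \nu_t^\top Z_t=0\quad \ud\!\Var_t(K)\text{-a.e.}
\end{equation}

\subsection{Uniqueness in $\sU(\theta)$}

The following classes were introduced in \cite{CNR} for $\theta\ge1$. For martingales on manifolds, uniqueness under exponential moment conditions goes back to Picard \cite{Picard}.

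\begin{Definition}\label{def:U}
For $\theta>0$, a solution belongs to $\sU(\theta)$ if $\E\exp\big(\theta p\Var_T(K)/R_0\big)<\infty$ for some $p>1$.
\end{Definition}

\begin{Theorem}\label{thm:unique}
Two solutions $(Y,Z,K)$ and $(Y',Z',K')$ of \eqref{eq:rbsde} coincide in each of the following cases.
\begin{enumerate}[(i)]
\item $\E\exp\big(p(\Var_T(K)+\Var_T(K'))/(2R_0)\big)<\infty$ for some $p>1$. In particular, there is at most one solution in $\sU(1)$.
\item $A$ is the closure of a $C^2$ domain, $\int_0^T|Z_t|^2\ud t$ has all exponential moments, and $(Y',Z',K')\in\sU(1/4)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. By scaling, we assume that $R_0=1$. We write $V=\Var(K)$, $V'=\Var(K')$, $\bar Y=Y'-Y$ and $\bar Z=Z'-Z$. For $\varepsilon\in(0,1/2)$ and $\eta>0$, we set
\[
q=1+\varepsilon,\qquad \rho=(|\bar Y|^2+\eta)^{1/2},\qquad w=\bar Y/\rho,\qquad Q(z)=|z|^2-|w^\top z|^2\ge0 .
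\]
The constants below may depend on $\varepsilon$ but not on $\eta$. It\^o's formula reads
\[
\frac{\ud\rho^q}{q\rho^q}=\frac{w\cdot\ud\bar Y}{\rho}+\frac{\varepsilon|\bar Z|^2+(1-\varepsilon)Q(\bar Z)}{2\rho^2}\ud t .
\]
The Lipschitz property of $f$ and Young's inequality give, up to the differential of a local martingale,
\begin{equation}\label{eq:ito}
\frac{\ud\rho^q}{q\rho^q}\ge(J-C)\ud t+\frac{w\cdot\nu'}{\rho}\ud V'-\frac{w\cdot\nu}{\rho}\ud V,
\qquad J:=\frac{\varepsilon|\bar Z|^2}{4\rho^2}+\frac{(1-\varepsilon)Q(\bar Z)}{2\rho^2}.
\end{equation}
By \eqref{eq:sphere}, the coefficients of $\ud V'$ and $\ud V$ are both at least $-1/2$.

It suffices to find a continuous nondecreasing adapted process $\Gamma\ge1$, independent of $\eta$, such that $\E\Gamma_T<\infty$ and $\Gamma\rho^q$ is a local submartingale. Indeed, $\rho$ is bounded, so we then have $\E|\bar Y_t|^q\le\eta^{q/2}\E\Gamma_T$. Letting $\eta\to0$ gives $Y=Y'$, hence $Z=Z'$ and $K=K'$.

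\smallskip\noindent
2. In case (i), we take $q\le p$ and $\Gamma_t=\exp\big(qCt+q(V_t+V'_t)/2\big)$. The claim about $\sU(1)$ follows from the Cauchy--Schwarz inequality.

\smallskip\noindent
3. In case (ii), \eqref{eq:VarK} gives $\ud V\le C(1+|Z|^2)\ud t$ and $\ud V'=k\,\ud t$, with $k\le\frac{1+\varepsilon}2|Z'|^2+C$. We set $\lambda=-w\cdot\nu'/\rho\le1/2$ and $\theta=(1+\varepsilon)/(4(1-\varepsilon)^2)$, and we claim that
\begin{equation}\label{eq:claim}
(\lambda-\theta)k\le J+C(1+|Z|^2).
\end{equation}
We may assume that $k>0$ and $0<\lambda-\theta\le1/4$. If $\rho^2\le\varepsilon/2$, then $J\ge|\bar Z|^2/2$, while the left-hand side is at most $|Z'|^2/4+C\le|\bar Z|^2/2+|Z|^2/2+C$.

Suppose now that $\rho^2>\varepsilon/2$. The columns of $Z'$ are orthogonal to $\nu'$, so
$Q(Z')\ge(w\cdot\nu')^2|Z'|^2=\lambda^2\rho^2|Z'|^2$. Since $Q(\bar Z)\ge(1-\varepsilon)Q(Z')-|Z|^2/\varepsilon$ and $\lambda^2\ge4\theta(\lambda-\theta)$, we obtain
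\[
J+C|Z|^2\ge\frac{(1-\varepsilon)^2}{2}\lambda^2|Z'|^2\ge(\lambda-\theta)\frac{1+\varepsilon}2|Z'|^2 .
\]
This proves \eqref{eq:claim}. In view of \eqref{eq:ito}, we can take $\Gamma_t=\exp\big(q\theta V'_t+C\int_0^t(1+|Z_s|^2)\ud s\big)$. As $q\theta\to1/4$ when $\varepsilon\to0$, H\"older's inequality shows that $\E\Gamma_T<\infty$ for small $\varepsilon$.
\end{proof}

\begin{Remark}\label{rem:CNR}
For the solution of \cite[Theorem 3.1]{CNR}, the conditional expectations of $\int|Z|^2$ over short time intervals are uniformly small, by passing to the limit in \cite[Lemma 3.3]{CNR}. The John--Nirenberg inequality then gives all exponential moments of $\int_0^T|Z|^2$. This solution is therefore unique in $\sU(1/4)$, under the original assumptions of \cite{CNR}.
\end{Remark}

\section{Existence in a Markovian framework}\label{se:Markov}

For $(t,x)\in[0,T]\times\R^m$, let $X=X^{t,x}$ be the solution of
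\[
X_s=x+\int_t^sb(r,X_r)\ud r+\int_t^s\sigma(r,X_r)\ud W_r .
\]
We write $a=\sigma\sigma^\top$ and $\cL=\frac12a^{ij}\partial_{ij}+b^i\partial_i$. The next two assumptions hold in the whole section.

\begin{Assumption}\label{ass:SDE}
The functions $b$ and $\sigma$ are bounded and measurable, $b$ is uniformly Lipschitz in $x$, $\sigma$ is Lipschitz in $(t,x)$, and $a$ is uniformly positive definite.
\end{Assumption}

\begin{Assumption}\label{ass:Markov}
We have $\xi=g(X_T)$ and $f(s,y,z)=F(s,X_s,y,z)$. The function $g:\R^m\to A$ is $\alpha$-H\"older for some $\alpha\in(0,1]$. The function $F$ is measurable and uniformly Lipschitz in $(y,z)$, and $F(\cdot,\cdot,0,0)$ is bounded.
\end{Assumption}

Replacing $y$ by its projection onto a ball containing $A$, we assume that $|F|\le C(1+|z|)$. We set $Q_r(t,x)=[t,t+r^2]\times\bar B_r(x)$, and we denote by $\cW$ the class of functions that are locally in $W^{1,2}_p$ for every $p<\infty$. We use three classical facts.

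\begin{enumerate}[(F1)]
\item The density of $X^{t,x}_{t+s}$ at $y$ is bounded above and below by expressions of the form $Cs^{-m/2}\exp(-c|y-x|^2/s)$, with positive constants \cite{Aronson}.
\item The evolution operators $S_{t,s}$ of $\frac12a^{ij}\partial_{ij}$ satisfy $\|\nabla S_{t,s}\varphi\|_\infty\le C(s-t)^{-1/2}\|\varphi\|_\infty$. Moreover, $\|\nabla S_{t,T}g\|_\infty\le C_0(T-t)^{(\alpha-1)/2}$ and $\|S_{t,T}g-g\|_\infty\le C_0(T-t)^{\alpha/2}$. These bounds follow from the kernel estimates in \cite[Chapter 1]{Friedman}.
\item If $w\in\cW$, and $w$ and $\partial_tw+\frac12a^{ij}\partial_{ij}w$ are bounded on $Q_1$, then the $W^{1,2}_p$ norms of $w$ on $Q_{1/2}$ are bounded accordingly, and so are H\"older norms of $w$ and $\nabla w$ \cite[Chapter IV]{LSU}. It\^o's formula holds for $w(s,X_s)$ when $w\in\cW$ \cite[Section 2.10]{Krylov}.
\end{enumerate}

\subsection{Constrained and penalized equations}

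Our goal is to solve, outside a small set, the constrained equation
\begin{equation}\label{eq:constrained}
\partial_tu+\cL u+F(\cdot,u,\nabla u\,\sigma)=\kappa,\qquad u\in A,\qquad \kappa\in N(u)\ \text{ a.e.}
\end{equation}

\begin{Lemma}\label{le:kappa}
If $u\in\cW$ solves \eqref{eq:constrained} in an open set, then, almost everywhere,
\[
\kappa\cdot\partial_tu=0,\qquad\kappa^\top\nabla u=0,\qquad|\kappa|\le|F|+|\nabla u\,\sigma|^2/(2R_0).
\]
\end{Lemma}

\begin{proof}
A function in $\cW$ has a parabolic second order Taylor expansion at almost every point. Let $\zeta$ be such a point with $\kappa(\zeta)\ne0$, and let $\nu=\kappa(\zeta)/|\kappa(\zeta)|$. By \eqref{eq:sphere}, the function $\nu\cdot(u-u(\zeta))-|u-u(\zeta)|^2/(2R_0)$ has a maximum at $\zeta$. Hence $\nu\cdot\partial_tu=0$, $\nu^\top\nabla u=0$ and $\nu\cdot\cL u\le|\nabla u\,\sigma|^2/(2R_0)$ at $\zeta$. It remains to multiply \eqref{eq:constrained} by $\nu$.
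\end{proof}

We fix $\delta_0\in(0,R_0/6)$ and a smooth nondecreasing function $\chi$ on $\R_+$, equal to $s^2/2$ for $s\le2\delta_0$ and constant for $s\ge3\delta_0$. The potential $P=\chi(d_A)$ has a bounded Lipschitz gradient. For $n\ge1$, we consider the penalized equation
\begin{equation}\label{eq:pen}
\partial_tu+\cL u+F(\cdot,u,\nabla u\,\sigma)=\kappa:=n\nabla P(u),\qquad u(T,\cdot)=g .
\end{equation}
Its nonlinearity is Lipschitz. By (F2), the Picard iteration in
\begin{equation}\label{eq:duhamel}
u(t)=S_{t,T}g+\int_t^TS_{t,s}\big[b^i\partial_iu+F-\kappa\big](s)\,\ud s
\end{equation}
gives a bounded continuous solution $u=u_n$ such that $(T-t)^{(1-\alpha)/2}\nabla u$ is bounded. For fixed $n$ and $T'<T$, it belongs to $\cW$ on $[0,T']\times\R^m$, with local bounds that are uniform in $x$. Its energy density is
\[
\fe=\tfrac14|\nabla u\,\sigma|^2+nP(u).
\]
We drop the index $n$ until Section \ref{subse:main}. The constants $c,C$ never depend on $n$.

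\begin{Lemma}\label{le:dist}
Let $\tau\in[t,T]$ be a stopping time such that $d_A(u(s,X^{t,x}_s))\le\delta_0$ for $s\in[t,\tau]$. Then
\[
d_A(u(t,x))\le\E\Big[e^{-n(\tau-t)}d_A(u(\tau,X_\tau))+C\int_t^\tau e^{-n(s-t)}\big(1+|\nabla u|^2(s,X_s)\big)\ud s\Big].
\]
\end{Lemma}

\begin{proof}
Let $d_j\to d_A$ be mollifications of $d_A$. On $\{d_A\le\delta_0\}$, we have $|\nabla d_j|\le1$ and, for large $j$, $\nabla^2d_j\ge-2I/R_0$ by Lemma \ref{le:convex}. Moreover, $\nabla d_j\cdot\nabla P\to d_A$ at every point of this set, since $\nabla P=0$ on $A$. We apply It\^o's formula to $e^{-n(s-t)}d_j(u(s,X_s))$, take expectations, and let $j\to\infty$.
\end{proof}

\subsection{A priori estimates}

We first control the solution near the terminal time.

\begin{Lemma}\label{le:layer}
There exist $\delta_1\in(0,1/2]$ and $C$, independent of $n$ and $T$, such that, for $0<T-t\le2\delta_1$,
\[
\fe+|\kappa|\le C(T-t)^{\alpha-1},\qquad|u-g|\le C(T-t)^{\alpha/2}.
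\]
\end{Lemma}

\begin{proof}
We write $\tau=T-t$. Let $\tau_1\le T\wedge2\delta_1$ be maximal such that
\begin{equation}\label{eq:boot}
\|\nabla u(t)\|_\infty\le(C_0+1)\tau^{(\alpha-1)/2},\qquad\|d_A(u(t))\|_\infty\le\delta_0,\qquad0<\tau\le\tau_1.
\end{equation}
For fixed $n$, \eqref{eq:duhamel} shows that $\tau_1>0$. For $\tau\le\tau_1$, Lemma \ref{le:dist}, applied up to time $T$, gives
\[
d_A(u(t,x))\le C\int_0^\tau e^{-n(\tau-s)}s^{\alpha-1}\ud s\le C\min\big(\tau^\alpha,\tau^{\alpha-1}/n\big),
\]
where the second bound follows by splitting the integral at $\tau/2$. Thus $|\kappa|=nd_A(u)\le C\tau^{\alpha-1}$, and the bracket in \eqref{eq:duhamel} satisfies the same bound. By (F2),
\[
\|\nabla u(t)\|_\infty\le(C_0+C\tau^{\alpha/2})\tau^{(\alpha-1)/2},\qquad\|u(t)-g\|_\infty\le C\tau^{\alpha/2}.
\]
If $\delta_1$ is small, both inequalities in \eqref{eq:boot} are strict at $\tau_1$. The two norms there are continuous in $t<T$, so $\tau_1=T\wedge2\delta_1$. Finally, $nP(u)\le\delta_0|\kappa|$.
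\end{proof}

We set $\delta=\delta_1\wedge(T/2)$ and $T_1=T-\delta$, and we let $a(t,\cdot)=a(0,\cdot)$ for $t<0$. For $\zeta=(t_0,x_0)\in[-1,T_1)\times\R^m$, let $G_\zeta(s,\cdot)$ be the Gaussian density with mean $x_0$ and covariance $s\,a(\zeta)$. For $s>0$ with $t_0+s\in[0,T_1]$, we define
\[
\Phi_\zeta(s)=s\int\fe(t_0+s,y)\,G_\zeta(s,y)\ud y,\qquad
\Pi_\zeta(s)=\int nP(u(t_0+s,y))\,G_\zeta(s,y)\ud y .
\]
We also use the scaled energy $\Theta(t,x,r)=r^{2-m}\int_{B_r(x)}\fe(t,y)\ud y$, for $r\le1$. Clearly,
\begin{equation}\label{eq:ThetaPhi}
\Theta(t,x,r)\le C\,\Phi_{(t-r^2,x)}(r^2).
\end{equation}
The next lemma is a version of the monotonicity formula of \cite{Struwe,CS}. It is where the Lipschitz continuity of $\sigma$ in time is needed.

\begin{Lemma}\label{le:mono}
We have $\Theta(t,x,r)\le C$ for all $t\le T_1$, $x\in\R^m$ and $r\le1$. Moreover, for all admissible $\zeta$ and $s_1<s_2$,
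\begin{equation}\label{eq:mono}
\Phi_\zeta(s_1)+\int_{s_1}^{s_2}\Pi_\zeta(s)\ud s\le\Phi_\zeta(s_2)+C\sqrt{s_2}\le C'.
\end{equation}
\end{Lemma}

\begin{proof}
1. We write \eqref{eq:pen} as $\partial_tu+\frac12\dv(a\nabla u)=\kappa+h$, with $|h|\le C(1+|\nabla u|)$. Let $a_0=a(\zeta)$, let $\gamma$ be the centered Gaussian density with covariance $a_0$, and let $(U,\hat a)(s,y)=(u,a)(t_0+s,x_0+\sqrt s\,y)$. Then
\[
\Phi_\zeta(s)=\int\Big(\tfrac14\hat a^{ij}\partial_iU\cdot\partial_jU+s\,nP(U)\Big)\gamma\,\ud y .
\]
Using $s\partial_sU=s\partial_tu+\frac12y^i\partial_iU$ and $\nabla\gamma=-a_0^{-1}y\,\gamma$, we find
\[
s\partial_sU=s\kappa-\frac1{2\gamma}\dv(\gamma\hat a\nabla U)+R,\qquad
R:=sh-\tfrac12(a_0^{-1}y)_i(\hat a-a_0)^{ij}\partial_jU .
\]
Since $a$ is Lipschitz and $s\le T+1$, we have
\[
|R|\le C\sqrt s\,(1+|y|^2)(1+|\nabla U|),\qquad|\partial_s\hat a|\le Cs^{-1/2}(1+|y|).
\]
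The uniformly local $W^{1,2}_2$ bounds on $u$ allow us to differentiate $\Phi_\zeta$ and to integrate by parts. For a.e.\ $s$,
\[
\Phi_\zeta'(s)=\Pi_\zeta(s)+\tfrac14\int\partial_s\hat a^{ij}\,\partial_iU\cdot\partial_jU\,\gamma\,\ud y+\int\partial_sU\cdot(s\partial_sU-R)\,\gamma\,\ud y .
\]
The last integrand is at least $-\gamma|R|^2/(4s)$. Let $M(t)=\sup\{\Theta(t,x,r):x\in\R^m,\ r\le1\}$. The integral of $|\nabla U(s,\cdot)|^2$ over any unit ball is at most $CM(t_0+s)$. Summing over unit balls against the Gaussian weight, we obtain
\begin{equation}\label{eq:Phi'}
\Phi_\zeta'(s)\ge\Pi_\zeta(s)-Cs^{-1/2}\big(1+M(t_0+s)\big).
\end{equation}

\noindent
2. We integrate \eqref{eq:Phi'}, with $\zeta=(t-r^2,x)$, from $s=r^2$ until $t_0+s=T_1$. By Lemma \ref{le:layer}, $\fe(T_1,\cdot)\le C$. Hence \eqref{eq:ThetaPhi} gives
\[
M(t)\le C+C\int_t^{T_1}(t'-t)^{-1/2}M(t')\,\ud t'.
\]
For fixed $n$, the function $M$ is bounded. Iterating this inequality once and applying Gr\"onwall's lemma, we get $M\le C$. This bounds $\Phi_\zeta$, and \eqref{eq:mono} follows from \eqref{eq:Phi'}.
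\end{proof}

We will use the bound on $\Theta$ in the following form: for $s\le1$,
\begin{equation}\label{eq:mu}
\Phi_\zeta(s)=\int\gamma\,\ud\mu,\qquad\mu(\ud y):=s\,\fe(t_0+s,x_0+\sqrt s\,y)\,\ud y,\qquad\sup_y\mu(B_1(y))\le C .
\end{equation}

\subsection{Regularity at the points of small energy}

\begin{Lemma}\label{le:local}
There exist $c_0,C>0$ with the following property. Assume that $r\le1$, $t+r^2<T$, and $\fe\le4r^{-2}$ on $Q_r(t,x)$. Then $|\kappa|\le Cr^{-2}$ on $Q_{r/2}(t,x)$. If, in addition, $\fe(t,x)=r^{-2}$, then $\Theta(t,x,r)\ge c_0$.
\end{Lemma}

\begin{proof}
1. If $nr^2\le8/\delta_0^2$, the bound on $\kappa$ holds because $\nabla P$ is bounded. Otherwise $P(u)\le\delta_0^2/2$, hence $d_A(u)\le\delta_0$, on $Q_r(t,x)$. We start $X$ from $(t',x')\in Q_{r/2}(t,x)$ and let $\tau$ be the exit time of $(s,X_s)$ from $Q_r(t,x)$. Doob's inequality gives $\P(\tau-t'\le s)\le Cs/r^2$, so that $\E e^{-n(\tau-t')}\le C/(nr^2)$. By Lemma \ref{le:dist}, $|\kappa|=nd_A(u)\le Cr^{-2}$ at $(t',x')$.

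\smallskip\noindent
2. Let $(\tilde u,\tilde a)(s,y)=(u,a)(t+r^2s,x+ry)$. On $Q_{1/2}(0,0)$, both $\nabla\tilde u$ and $\partial_s\tilde u+\frac12\dv(\tilde a\nabla\tilde u)$ are bounded by $C$. Integrating the equation against a fixed test function of $y$, we see that the oscillation of $\tilde u$ is also bounded. By (F3), $\nabla\tilde u$ has a uniform modulus of continuity on $Q_{1/4}(0,0)$. The spatial gradient of $r^2nP(\tilde u)$ is $r^2\kappa^\top\nabla\tilde u$, which is bounded by step 1. Thus, if $r^2\fe(t,x)=1$, then $r^2\fe(t,\cdot)\ge1/2$ on $B_{cr}(x)$, and the last claim follows.
\end{proof}

\begin{Proposition}\label{prop:eps}
There exist $\varepsilon_*,c_*>0$ and $s_*\in(0,\delta]$, independent of $n$, with the following property. Let $\zeta=(t_0,x_0)\in[0,T-2\delta]\times\R^m$, and let $s\le s_*$ satisfy $\Phi_\zeta(s)\le\varepsilon_*$. Then, with $\rho=c_*\sqrt s$,
\[
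\fe(t,x)\le4\rho^{-2}\qquad\text{whenever }t\ge0,\quad|t-t_0|\le\rho^2,\quad|x-x_0|\le\rho .
\]
\end{Proposition}

\begin{proof}
1. We take $c_*\le1/4$. Let $t'\ge0$, $|t'-t_0|\le2\rho^2$, $|x'-x_0|\le2\rho$ and $r\le\rho$. We set $\zeta'=(t'-r^2,x')$ and $s'=t_0+s-t'+r^2$. Both $\Phi_{\zeta'}(s')$ and $\Phi_\zeta(s)$ are integrals of Gaussian functions against the measure $\mu$ of \eqref{eq:mu}. The parameters of these two functions differ by $O(c_*)$, so their difference is bounded by $Cc_*\exp(-|y|^2/C)$. By \eqref{eq:ThetaPhi}, \eqref{eq:mono} and \eqref{eq:mu},
\begin{equation}\label{eq:small}
\Theta(t',x',r)\le C\big(\Phi_{\zeta'}(s')+\sqrt s\big)\le C\big(\varepsilon_*+c_*+\sqrt{s_*}\big)<c_0,
\end{equation}
provided that $\varepsilon_*$, $c_*$ and $s_*$ are small enough.

\smallskip\noindent
2. Suppose that $\fe(t,x)>4\rho^{-2}$ at a point as in the statement. Let $\vartheta\in[0,\rho)$ maximize $(\rho-\vartheta)^2\max_{Q_\vartheta(t,x)}\fe$, and let the inner maximum be attained at $(t',x')$. Then $r:=\fe(t',x')^{-1/2}\le(\rho-\vartheta)/2$. Since $Q_r(t',x')\subset Q_{\vartheta+r}(t,x)$, the choice of $\vartheta$ gives $\fe\le4r^{-2}$ on $Q_r(t',x')$. Lemma \ref{le:local} yields $\Theta(t',x',r)\ge c_0$, contradicting \eqref{eq:small}.
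\end{proof}

In view of \eqref{eq:mu}, we can fix $L\ge1$ such that, for $\zeta$ as above and all $s\le s_*$,
\begin{equation}\label{eq:tail}
\Phi_\zeta(s)\le\frac{\varepsilon_*}2+s\int_{B_{L\sqrt s}(x_0)}\fe(t_0+s,y)\,G_\zeta(s,y)\ud y .
\end{equation}
We now turn Proposition \ref{prop:eps} into a criterion involving the expected energy along the diffusion,
\[
\cE(\zeta)=\E\int_{t_0}^{T_1}|\nabla u|^2(s,X^\zeta_s)\,\ud s .
\]

\begin{Corollary}\label{cor:energy}
For every $M>0$ there exists $\rho_M>0$, independent of $n$ and of $\zeta\in[0,T-2\delta]\times\R^m$, such that $\cE(\zeta)\le M$ implies $\fe\le1/\rho_M$ within distance $\rho_M$ of $\zeta$.
\end{Corollary}

\begin{proof}
By \eqref{eq:tail} and the lower bound in (F1),
\[
\frac1s\Big(\Phi_\zeta(s)-\frac{\varepsilon_*}2\Big)\le\Pi_\zeta(s)+C\,\E|\nabla u|^2(t_0+s,X^\zeta_{t_0+s}).
\]
By \eqref{eq:mono}, the integral of the right-hand side over $(0,s_*]$ is at most $C(1+M)$. Hence $\Phi_\zeta>\varepsilon_*$ on $[s_1,s_*]$ forces $\varepsilon_*\log(s_*/s_1)\le2C(1+M)$. Proposition \ref{prop:eps} therefore applies at some scale $s$ that is bounded below in terms of $M$.
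\end{proof}

\begin{Remark}\label{rem:exact}
Let $t_*\ge0$, and let $u\in\cW$ solve the constrained equation \eqref{eq:constrained} on $(t_*,T)\times\R^m$. Assume that $\|\nabla u(t)\|_\infty$ is locally bounded on $(t_*,T)$. Then Lemmas \ref{le:mono} and \ref{le:local}, Proposition \ref{prop:eps} and Corollary \ref{cor:energy} hold for $u$ at times $t>t_*$, with $nP$ replaced by zero and with $t_0\ge t_*$ in the last two statements. The constants depend on $u$ only through $\|\nabla u(T_1)\|_\infty$.

Indeed, besides the bound on $\fe(T_1,\cdot)$, the proofs use two properties of the penalization. The first is that $\partial(nP(u))=\kappa\cdot\partial u$ for every first order derivative $\partial$. The second is the bound on $\kappa$ in Lemma \ref{le:local}. Lemma \ref{le:kappa} provides both.
\end{Remark}

\subsection{Existence and uniqueness}\label{subse:main}

The weak star-shape property of \cite[Assumption 1.1]{CNR} provides a convex function $\phi_{\mathcal C}\in C^2(\R^d)$, bounded below and with a bounded gradient, such that $\nabla\phi_{\mathcal C}\cdot\fn>0$ on $\partial\cD$. This is all that we use in case (c) below.

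\begin{Theorem}\label{thm:main}
Let Assumptions \ref{ass:domain}, \ref{ass:SDE} and \ref{ass:Markov} hold. There exist a closed set $\Sigma\subset[0,T-2\delta]\times\R^m$ and a continuous function $u:([0,T]\times\R^m)\setminus\Sigma\to A$, with $\nabla u$ continuous for $t<T$, that have the following properties.
\begin{enumerate}[(i)]
\item For every $t$ and all small $r$, the intersection of $\Sigma_t=\{x:(t,x)\in\Sigma\}$ with any unit ball is covered by at most $Cr^{2-m}$ balls of radius $r$. In particular, for $m\ge2$, the set $\Sigma_t$ has locally finite $(m-2)$-dimensional Hausdorff measure.
\item For every $(t,x)\notin\Sigma$, the path $(s,X^{t,x}_s)_{s\in[t,T]}$ almost surely avoids $\Sigma$. The processes $Y_s=u(s,X_s)$ and $Z_s=(\nabla u\,\sigma)(s,X_s)$, together with an absolutely continuous process $K$, solve \eqref{eq:rbsde} on $[t,T]$.
\item One can take $\Sigma=\emptyset$, with $|\nabla u|^2\le C(T-t)^{\alpha-1}$, in each of the following cases:
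\begin{enumerate}[(a)]
\item $T\le2\delta_1$;
\item $m=1$;
\item $A$ is the closure of a domain with the weak star-shape property;
\item $d\le2$ and $A$ is the closure of a $C^2$ domain.
\end{enumerate}
In these cases $\int|Z_s|^2\ud s$ and $\Var_T(K)$ are bounded by a constant. The solution is unique in $\sU(1/2)$, and in $\sU(1/4)$ if $A$ is the closure of a $C^2$ domain.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. We first define $\Sigma$. Let $(O_j)$ be a countable base of relatively compact open subsets of $[0,T)\times\R^m$. We pass to a subsequence along which $\sup_{O_j}\fe_n$ converges in $[0,\infty]$ for every $j$. Let $\cO$ be the union of the $O_j$ for which the limit is finite, and let $\Sigma$ be its complement in $[0,T)\times\R^m$. By Lemma \ref{le:layer}, $\Sigma$ is a closed subset of $[0,T-2\delta]\times\R^m$.

If $\zeta\in\Sigma$, the supremum of $\fe_n$ over any neighborhood of $\zeta$ tends to infinity. Corollary \ref{cor:energy} and Proposition \ref{prop:eps} then give
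\begin{equation}\label{eq:sing}
\cE_n(\zeta)\to\infty,\qquad\text{and, for each }s\le s_*,\quad\Phi^n_\zeta(s)>\varepsilon_*\ \text{ for all large }n .
\end{equation}

\noindent
2. To prove (i), let $r=L\sqrt s\le1$ with $s\le s_*$. Consider points $x_1,\dots,x_k$ of $\Sigma_t\cap B_1(x)$ whose mutual distances are at least $2r$. By \eqref{eq:sing} and \eqref{eq:tail}, we have $\int_{B_r(x_i)}\fe_n(t+s,y)\ud y\ge cr^{m-2}$ for all $i$, when $n$ is large. These balls are disjoint and contained in $B_2(x)$, so Lemma \ref{le:mono} gives $k\le Cr^{2-m}$. For a maximal family of such points, the balls $B_{2r}(x_i)$ cover $\Sigma_t\cap B_1(x)$.

\smallskip\noindent
3. We now pass to the limit in $\cO$. There, $\fe_n$ is locally bounded uniformly in $n$, so $d_A(u_n)\to0$ locally uniformly. By Lemma \ref{le:local}, $\kappa_n$ is locally bounded as well. By (F3), along a further subsequence, $u_n\to u$ weakly in $W^{1,2}_{p,\rm loc}$, $(u_n,\nabla u_n)\to(u,\nabla u)$ locally uniformly, and $\kappa_n\to\kappa$ weakly-$*$ in $L^\infty_{\rm loc}$. On each compact set, $\kappa_n\in N(\fP(u_n))$ for large $n$. By Lemma \ref{le:closed}, $u$ solves \eqref{eq:constrained} in $\cO$. The bounds of Lemma \ref{le:layer} pass to the limit, so $u$ extends continuously by $u(T,\cdot)=g$.

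\smallskip\noindent
4. Next, we show that $\Sigma$ is never reached. Fix $(t,x)\in\cO$ with $t<T_1$, the case $t\ge T_1$ being clear. The functions $\fe_n$ are uniformly bounded on some cylinder $Q_\rho(t,x)$. By (F1), for $(s,y)$ outside this cylinder, the density of $X^{t,x}_s$ at $y$ is at most $C_\rho\exp(-|y-x|^2/C)$. Together with the bound on $\Theta(\cdot,\cdot,1)$, this gives
\begin{equation}\label{eq:H2}
\sup_n\ \sup_{s\in[t,T_1]}\E|\nabla u_n|^2(s,X^{t,x}_s)<\infty .
\end{equation}
Let $\tau$ be the first time at which $(s,X_s)$ hits the closed set $\Sigma$. By the strong Markov property,
\[
\E\big[\1_{\{\tau<\infty\}}\cE_n(\tau,X_\tau)\big]\le\cE_n(t,x).
\]
The right-hand side is bounded in $n$ by \eqref{eq:H2}. Fatou's lemma and \eqref{eq:sing} yield $\P(\tau<\infty)=0$.

\smallskip\noindent
5. For $T'<T$, the path $(s,X_s)_{s\le T'}$ is thus a compact subset of $\cO$, almost surely. After localization, It\^o's formula gives
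\[
\ud Y_s=-F(s,X_s,Y_s,Z_s)\ud s+\ud K_s+Z_s\ud W_s,\qquad K_s:=\int_t^s\kappa(r,X_r)\ud r .
\]
Since $X_r$ has a density, $\kappa(r,X_r)\in N(Y_r)$ holds $\ud r\otimes\ud\P$-a.e. By \eqref{eq:H2}, Lemma \ref{le:layer} and Fatou's lemma, $Z\in\mathscr H^2$. Lemma \ref{le:kappa} then gives $K\in\mathscr K^1$. Letting $T'\uparrow T$ completes the proof of (ii).

\smallskip\noindent
6. We turn to (iii). Once the gradient bound is known, the remaining claims follow from Lemma \ref{le:kappa} and Theorem \ref{thm:unique}. Case (a) follows from Lemma \ref{le:layer}.

\smallskip\noindent
6.a If $m=1$, then $\Theta(t,x,r)\le r\,\Theta(t,x,1)\le Cr$, hence $\Phi_\zeta(s)\le C\sqrt s$. Proposition \ref{prop:eps} applies at a fixed scale, for all $\zeta$ and $n$. This proves case (b).

\smallskip\noindent
6.b In case (c), let $H(y)=|y|^2+\Lambda(\phi_{\mathcal C}(y)-\inf\phi_{\mathcal C})$, with $\Lambda$ so large that $\nabla H\cdot\fn>0$ on $\partial\cD$. We choose $\delta_0$ so small that $\nabla H\cdot\nabla P\ge0$ on $\R^d$. For large $\beta$, the drift of $e^{\beta s}H(u_n(s,X_s))$ is at least
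\[
e^{\beta s}\Big(\beta|u_n|^2+|\nabla u_n\sigma|^2-C(1+|u_n|)(1+|\nabla u_n\sigma|)\Big)\ge e^{\beta s}\Big(\tfrac12|\nabla u_n\sigma|^2-C\Big).
\]
Hence $\cE_n\le C$ everywhere, and Corollary \ref{cor:energy} applies.

\smallskip\noindent
6.c In case (d), we construct $u$ by using case (a) repeatedly, backward in time. After the first step the terminal function is Lipschitz, and the length of each further step depends only on its Lipschitz constant. The concatenated function is continuous and solves a linear equation with a locally bounded right-hand side, so it belongs to $\cW$. Either we reach time zero in finitely many steps, and we are done, or we obtain a solution of \eqref{eq:constrained} on some interval $(t_*,T)$ such that $\|\nabla u(t)\|_\infty$ is unbounded as $t\downarrow t_*$.

In the latter case, we choose $t_j\to t_*$ and $x_j$ such that $r_j^{-1}:=|\nabla u(t_j,x_j)|\to\infty$ and $|\nabla u|\le2/r_j$ on $[t_j,T_1]\times\R^m$. By Lemma \ref{le:kappa}, (F3) and Lemma \ref{le:closed}, a subsequence of the maps $u(t_j+r_j^2s,\,x_j+r_j\sigma(t_j,x_j)y)$ converges, together with its gradient, to a map $U:[0,\infty)\times\R^m\to A$ of class $\cW$. It satisfies
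\begin{equation}\label{eq:ancient}
\partial_sU+\tfrac12\Delta U=\kappa\in N(U),\qquad\nabla U(0,0)\ne0,\qquad\int_{B_r(y)}|\nabla U(s,\cdot)|^2\le Cr^{m-2},
\end{equation}
with $\nabla U$ and $\kappa$ bounded. The last bound holds for all $s$, $y$ and $r$, by Remark \ref{rem:exact}.

We claim that $|\nabla U|^2$ is a subsolution. Let a superscript $h$ denote the translation by $h$ in the $i$-th space variable, and let $w=(U^h-U)/h$. Then
\[
(\partial_s+\tfrac12\Delta)|w|^2=|\nabla w|^2-2h^{-2}\kappa\cdot(U^h-U)-2h^{-2}\kappa^h\cdot(U-U^h).
\]
For $y\in\partial\cD$ and $y'\in A$, Taylor's formula gives $\fn(y)\cdot(y'-y)\le-\frac12\nabla^2\phi(y)[y'-y,y'-y]+o(|y'-y|^2)$, uniformly. Letting $h\to0$ and summing over $i$, we obtain, in the sense of distributions,
\[
(\partial_s+\tfrac12\Delta)|\nabla U|^2\ge|\nabla^2U|^2-2|\kappa|\Tr B,\qquad B_{ij}:=-\nabla^2\phi(U)[\partial_iU,\partial_jU].
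\]
Off the set $\{\phi(U)=0\}$, we have $\kappa=0$. Almost everywhere on this set, the first derivatives and the second spatial derivatives of $\phi(U)$ vanish. There, the vectors $\partial_iU$ are tangent to $\partial\cD$, and we have $\fn\cdot\partial_{ij}U=B_{ij}$ and $2|\kappa|=\Tr B$. Since $d\le2$, the matrix $B$ has rank at most one, so $|\nabla^2U|^2\ge|B|^2=(\Tr B)^2$. This proves the claim.

As $|\nabla U|^2$ is bounded and continuous, the claim and the last bound in \eqref{eq:ancient} give $|\nabla U(0,0)|^2\le\E|\nabla U(s,W_s)|^2\le C/s$ for every $s>0$. This contradicts $\nabla U(0,0)\ne0$.
\end{proof}

\section{Sharpness of the results}\label{se:sharp}

\subsection{From sphere-valued flows to non-existence}

The blow-up of a solution of \eqref{eq:constrained} does not by itself rule out other solutions of \eqref{eq:rbsde}, because uniqueness can fail. We get around this by moving a singular flow on a sphere into an open hemisphere of one more dimension, in such a way that it reaches the equator only at time zero. The argument is inspired by the uniqueness of martingales in compact subsets of an open hemisphere \cite{Kendall,Picard}.

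In this subsection, $b=0$ and $\sigma=\sigma(t)$ is bounded, uniformly elliptic and smooth on $(0,T]$. We denote by $C_b^\infty$ the bounded smooth functions with bounded derivatives of all orders.

\begin{Definition}
A \emph{forced flow} is a map $v:(0,T]\times\R^m\to\mathbb S^k$ that is $C_b^\infty$ on $[t,T]\times\R^m$ for each $t>0$, and such that
\[
G:=-\big(\partial_tv+\cL v+\tfrac12|\nabla v\,\sigma|^2v\big)
\]
is $C_b^\infty$ on $(0,T]\times\R^m$. A point $x$ is \emph{singular} for $v$ if $\E\int_0^T|\nabla v|^2(t,X^{0,x}_t)\ud t=\infty$.
\end{Definition}

We use two domains of $\R^d$, a shell and a bowl:
\[
\mathcal S^d=\{1<|y|<3\},\qquad\mathcal B^d=\{y:\operatorname{dist}(y,\mathcal H)<1\},\qquad\mathcal H:=\{|y|=2,\ y_d\ge0\}.
\]
The bowl is contractible, of class $C^{1,1}$, and contained in $\{|y|<3\}$. Its boundary consists of three pieces:
\begin{itemize}
\item the inner hemisphere $\{|y|=1,\ y_d\ge0\}$, on which $\fn=-y$;
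\item the outer hemisphere $\{|y|=3,\ y_d\ge0\}$, on which $\fn=y/3$;
\item a rim in $\{y_d<0\}$, on which $\fn_d=y_d<0$.
\end{itemize}
Both domains satisfy \eqref{eq:sphere} with $R_0=1$.

\begin{Proposition}\label{prop:transfer}
Let $v$ be a forced flow in $\mathbb S^k$. In each of the following two domains, there exist $C_b^\infty$ data $g(x)$ and $F(t,x)$ for which the stated conclusion holds at every singular starting point $X_0=x$.
\begin{enumerate}[(i)]
\item In $\mathcal S^{k+1}$, equation \eqref{eq:rbsde} has no solution in $\sU(1/4)$.
\item In $\mathcal B^{k+2}$, equation \eqref{eq:rbsde} has no solution.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. For (i), we take $g=v(T,\cdot)$ and $F=G$. On each interval $[t,T]$ with $t>0$, the formulas $Y=v(\cdot,X)$, $Z=(\nabla v\,\sigma)(\cdot,X)$ and $\ud K=-\frac12|Z|^2Y\ud s$ define a solution with bounded $Z$. By Theorem \ref{thm:unique}(ii), any solution in $\sU(1/4)$ coincides with it on $(0,T]$. This is incompatible with $Z\in\mathscr H^2$.

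\smallskip\noindent
2. For (ii), let $d=k+2$. For a smooth function $r:(0,T]\to(0,1/2]$, we set $c=\sqrt{1-r^2}$ and $w=(cv,r)$. The map $w$ takes values in the inner hemisphere. We take $g=w(T,\cdot)$ and
\[
F=-\big(\partial_tw+\cL w+\tfrac12|\nabla w\,\sigma|^2w\big)
=\Big(cG+\frac{rr'}cv+\frac{cr^2}2|\nabla v\,\sigma|^2v,\ -r'-\frac{c^2r}2|\nabla v\,\sigma|^2\Big).
\]
Then $w(\cdot,X)$ defines, as in step 1, a solution on each $[t,T]$ with $t>0$, and its reflection term has a variation bounded by a constant.

We choose $r=\sum_j\epsilon_j\chi_j$, where $(\chi_j)$ is a smooth dyadic partition of unity on $(0,T]$. The numbers $\epsilon_j\in(0,1/2]$ are taken so small that the product of any derivative of order at most $j$ of $\epsilon_j\chi_j$ with any derivative of order at most $j$ of $v$, $|\nabla v\,\sigma|^2$ or $|\nabla v\,\sigma|^2v$ is bounded by one. Then $F\in C_b^\infty$. We set $M=1+\sup|F|$.

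\smallskip\noindent
3. Let $(Y,Z,K)$ be any solution, and let $V=\Var(K)$. Tanaka's formula for $9-|Y|^2\ge0$ gives $\1_{\{|Y|=3\}}\ud V\le M\ud t$. On the rest of the boundary we have $\fn_d\le0$. Hence $Y^d_t-2Mt$ is a supermartingale.

Let $t_1$ be the infimum of the times $t\in(0,T]$ such that $Y=w(\cdot,X)$ on $[t,T]$ almost surely, and suppose that $t_1>0$. By continuity, $Y_{t_1}=w(t_1,X_{t_1})$. For some $t_0\in(0,t_1)$, the supermartingale property gives
\[
Y^d_t\ge r(t_1)-2M(t_1-t)\ge r(t_1)/2,\qquad t\in[t_0,t_1].
\]
On this interval $Y$ stays away from the rim, and $\fn_d(Y)=-Y^d$ on the inner hemisphere. With $S_t=\int_{t_0}^t(Y_s^d)^{-1}Z_s^d\,\ud W_s$, It\^o's formula yields
\[
\ud\log Y^d\le-\ud V+C\ud t+\ud S-\tfrac12\ud\langle S\rangle .
\]
Since $\log Y^d$ is bounded on $[t_0,t_1]$, we deduce that
\[
\E\exp(V_{t_1}-V_{t_0})\le C\,\E\exp\big(S_{t_1}-\tfrac12\langle S\rangle_{t_1}\big)\le C .
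\]
Theorem \ref{thm:unique}(i), with $p=2$, shows that $Y=w(\cdot,X)$ on $[t_0,t_1]$, which contradicts the definition of $t_1$. Thus $t_1=0$. It follows that $|Z|^2=c^2|\nabla v\,\sigma|^2(\cdot,X)$ a.e., and this contradicts $Z\in\mathscr H^2$.
\end{proof}

\subsection{The exceptional set}

\begin{Theorem}\label{thm:codim}
Let $m\ge2$ and $X=x+W$. For every $d\ge4$, there exist $T>0$ and $C_b^\infty$ data $g(x)$, $F(t,x)$ such that \eqref{eq:rbsde} has no solution in $\mathcal B^d$ for any $x\in\{0\}^2\times\R^{m-2}$. For every $d\ge3$, the same holds in $\mathcal S^d$ for solutions in $\sU(1/4)$.
\end{Theorem}

\begin{proof}
In polar coordinates $(\rho,\vartheta)$ on the unit disc, the map $(e^{i\vartheta}\sin\varphi,\cos\varphi)$ solves $\partial_\tau v=\Delta v+|\nabla v|^2v$ when
\[
\partial_\tau\varphi=\partial_\rho^2\varphi+\frac1\rho\partial_\rho\varphi-\frac{\sin2\varphi}{2\rho^2},\qquad\varphi(\tau,0)=0 .
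\]
Chang, Ding and Ye \cite{CDY} proved that, for smooth data with a constant boundary value $\varphi(\tau,1)>\pi$, the gradient of this map blows up at a finite time $\tau_*$. The function $\varphi$ is bounded by the maximum principle. Away from $\rho=0$, it solves a scalar equation with a smooth bounded nonlinearity, so it is smooth there up to $\tau_*$. The gradient of the map is therefore unbounded in every neighborhood of $(\tau_*,0)$.

We set $T=\tau_*$ and $\tau=\tau_*-t/2$. We multiply $\varphi$ by a smooth cut-off function of $\rho$, equal to one on $[0,1/2]$ and to zero on $[3/4,\infty)$. The resulting map $v:(0,T]\times\R^2\to\mathbb S^2$ is a forced flow, because $G$ is supported in $\{1/2\le\rho\le3/4\}$. By Remark \ref{rem:exact}, with $A=\mathbb S^2$, Corollary \ref{cor:energy} applies to $v$. Since $\nabla v$ is unbounded near $(0,0)$, the origin is singular. Finally, we view $v$ as a map from $\R^m$ to $\mathbb S^k\supset\mathbb S^2$ that depends on the first two coordinates only, and we apply Proposition \ref{prop:transfer}.
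\end{proof}

\begin{Remark}
Theorem \ref{thm:codim} shows that the dimension $m-2$ in Theorem \ref{thm:main}(i) is optimal. Together with Theorem \ref{thm:main}(iii), it also gives the exact range of dimensions in which the weak star-shape property can be omitted from \cite[Theorem 3.1]{CNR}. Under Assumptions \ref{ass:SDE} and \ref{ass:Markov}, a solution with all exponential moments of $\Var_T(K)$ exists for all bounded smooth domains, all data and all starting points if and only if $m=1$ or $d\le2$.
\end{Remark}

\subsection{The time regularity of $\sigma$}

The next construction uses small oscillations of $a$ to move a solution to higher and higher frequencies. It is in the spirit of the counterexamples to unique continuation for linear equations with H\"older coefficients; see \cite{Miller}.

\begin{Theorem}\label{thm:holder}
Let $\beta\in(0,1)$, $m=2$ and $b=0$. There exist $T>0$, a uniformly elliptic $\beta$-H\"older matrix $\sigma(t)$ and $C_b^\infty$ data $g(x)$, $F(t,x)$ such that \eqref{eq:rbsde} has no solution in $\mathcal B^5$ for any starting point $x\in\R^2$. The same holds in $\mathcal S^4$ for solutions in $\sU(1/4)$.
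\end{Theorem}

\begin{proof}
1. For $j\ge2$, let $k_j=j^{1/\beta}$ and $t_j=\sum_{l\ge j}1/k_l$, and let $T=t_2$. On $I_j=[t_{j+1},t_j]$, we use the variable $s=k_j(t_j-t)\in[0,1]$. Let $\iota_j\in\{1,2\}$ have the parity of $j$. We fix a smooth function $\chi:[0,1]\to[0,1]$ that vanishes near $0$ and $1$ and equals one on $[1/8,7/8]$.

On $I_j$, we let $a$ be diagonal, with the entries
\[
a_{\iota_j}=1,\qquad a_{\iota_{j+1}}=1-(1-q_j)\chi(s),\qquad q_j:=\Big(1-\frac1j\Big)\frac{k_j^2}{k_{j+1}^2},
\]
and we set $a(0)=I$. We have $q_j\ge c>0$ and $0\le1-q_j\le C/j$. For $t,t'\in I_j$, it follows that
\[
|a(t)-a(t')|\le Cj^{-1}\min(1,k_j|t-t'|)\le C|t-t'|^\beta .
\]
As $a=I$ near each $t_j$, the matrix $\sigma=\sqrt a$ is $\beta$-H\"older on $[0,T]$ and smooth on $(0,T]$.

\smallskip\noindent
2. Let $(\mathbf e_1,\mathbf e_2)$ be the canonical basis of $\mathbb C^2$, and let $v_j(x)=\exp(ik_jx_{\iota_j})\mathbf e_{\iota_j}\in\mathbb S^3$. On $I_j$, we set $v=v_j\cos\psi(s)+v_{j+1}\sin\psi(s)$. A direct computation gives
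\[
G=\big(k_j\psi'-\mu\sin\psi\cos\psi\big)\big(v_{j+1}\cos\psi-v_j\sin\psi\big),\qquad
\mu:=\tfrac12\big(k_j^2-a_{\iota_{j+1}}k_{j+1}^2\big).
\]
For $s\in[1/8,7/8]$, we have $\mu=k_j\Lambda_j$, where $\Lambda_j:=\frac12j^{1/\beta-1}$. We choose
\[
\psi(s)=\chi(s)\arctan e^{\Lambda_j(s-1/2)}+(1-\chi(s))\frac\pi2\1_{\{s>1/2\}} .
\]
Then $v=v_j$ near $t_j$, so $v$ is smooth on $(0,T]\times\R^2$. For $s\in[1/8,7/8]$, we have $\psi'=\Lambda_j\sin\psi\cos\psi$, hence $G=0$. For the other values of $s$, each derivative of $\psi-\frac\pi2\1_{\{s>1/2\}}$, including that of order zero, is bounded by a power of $j$ times $Ce^{-3\Lambda_j/8}$. The same is then true of $G$. Since $\beta<1$, these bounds are uniform in $j$, and $v$ is a forced flow.

Finally, $|\nabla v|^2\ge k_j^2$ on $I_j\times\R^2$. Thus $\int_0^T|\nabla v|^2(t,X_t)\ud t\ge\sum_jk_j=\infty$, and every point is singular. We conclude by Proposition \ref{prop:transfer}.
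\end{proof}

\subsection{The uniqueness classes}

As in \cite[Section 5]{CNR}, we produce several solutions by running martingales along geodesics. Here the geodesics wind around a thin cone, which is compatible with the star-shape property.

\begin{Proposition}
For every $\theta<1/4$, there exist a smooth strictly star-shaped domain $\cD\subset\R^3$ and a constant terminal value for which \eqref{eq:rbsde}, with $f=0$, has a non-constant solution in $\sU(\theta)$, besides the constant one. For every $\theta<1$, there exist such a domain and a terminal value for which there are two distinct solutions in $\sU(\theta)$.
\end{Proposition}

\begin{proof}
1. For a small $\omega>0$, consider the cone $\mathcal C=\{(y',y_3):|y'|\le y_3\tan\omega\}$. We round off the tip of $\mathcal C+\mathbf e_3/\sin\omega$ in a small neighborhood, obtaining a smooth convex subset of this cone, and we let $O$ be its closed $1$-neighborhood. The set $O$ is smooth and convex, and it is a union of unit balls. Moreover, $O\subset\mathcal C$, the difference $\mathcal C\setminus O$ is bounded, and $\partial O$ contains $\partial\mathcal C\cap\{|y'|\ge1\}$.

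Let $\cD_1$ be a bounded domain, strictly star-shaped with respect to $-\mathbf e_3$, that coincides with $\R^3\setminus\mathcal C$ near the origin and is smooth elsewhere. For large $L$, the domain $\cD=L\cD_1\cup(\mathcal C\setminus O)$ is smooth and satisfies \eqref{eq:sphere} with $R_0=1$. At a boundary point $y$ of the rounded tip, $\fn(y)$ is an inward normal of $O$. Since $O+\mathcal C\subset O$, it has a nonnegative scalar product with every element of $\mathcal C$. As $y\in\mathcal C$ and $\mathbf e_3$ is interior to $\mathcal C$, we get $(y+L\mathbf e_3)\cdot\fn(y)>0$. Thus $\cD$ is strictly star-shaped with respect to $-L\mathbf e_3$.

\smallskip\noindent
2. Unrolling the cone, we find a unit speed geodesic $\gamma$ of $\partial\mathcal C$ whose distance to the axis is $(1+s^2\sin^2\omega)^{1/2}$ and whose polar angle is $\arctan(s\sin\omega)/\sin\omega$. For $\vartheta\in(0,\pi]$, this angle equals $\pm\vartheta$ at $s=\pm\ell$, where
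\[
\ell=\frac{\tan(\vartheta\sin\omega)}{\sin\omega}\longrightarrow\vartheta\qquad\text{as }\omega\to0 .
\]
For large $L$, the arc $\gamma([-\ell,\ell])$ lies in $\partial\cD$, and $\gamma''=k\,\fn(\gamma)$ with $0\le k\le1$.

Let $B$ be the process $\int_0^t(T-s)^{-1/2}\ud W^1_s$, stopped when it leaves $(-\ell,\ell)$. This happens before $T$, and $\langle B\rangle_T$ has the law of the exit time of a Brownian motion from $(-\ell,\ell)$. By It\^o's formula, $Y=\gamma(B)$ solves \eqref{eq:rbsde} with $f=0$ and $\xi=\gamma(B_T)$, and $\Var_T(K)\le\langle B\rangle_T/2$. We have $\E\exp(\lambda\langle B\rangle_T/2)<\infty$ whenever $\ell\sqrt\lambda<\pi/2$. This solution therefore belongs to $\sU(\theta)$ if $\ell\sqrt\theta<\pi/2$.

\smallskip\noindent
3. If $\theta<1/4$, we take $\vartheta=\pi$ and $\omega$ small. Then $\gamma(\ell)=\gamma(-\ell)$, so $\xi$ is constant. If $\theta<1$, we take $\vartheta=\pi/2$ and $\omega$ small. The points $\gamma(\pm\ell)$ then lie in the plane $\{y_1=0\}$, and the reflection of $Y$ in this plane is a second solution with the same terminal value.
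\end{proof}

\end{document}
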